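\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Size and sign of the non-adiabatic correction to charge pumping in the Rice--Mele model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The breakdown of quantized pumping in the harmonically driven Rice--Mele model is calculated with controlled errors as the frequency $\Om$ tends to zero. The adiabatic-impulse approximation is replaced by an exact transfer matrix, which gives exact formulas for the band population and the non-adiabatic Zak phase. After a sudden switch-on, the charge pumped in one cycle differs from unity by an oscillating term of order $\Om^{3/2}$, whose amplitude and phase are found explicitly. For the lower Floquet band the deviation is exponentially small, and we obtain its exponent, its prefactor and its oscillation with the period. Outside three exceptional surfaces in parameter space, its sign is that of $4/\Delta^2+1/J^2-1/\delta^2$, where $J$ is the mean hopping and $\delta$, $\Delta$ are the modulation amplitudes. A slow pump can therefore carry more than one particle per cycle. For a smooth switch-on from the ground state, the long-time deviation is asymptotically $\pi/2$ times that of the Floquet band.
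\end{abstract}

\section{Introduction}

Ultracold atoms in optical superlattices \cite{Lohse,Nakajima} have made the quantized transport predicted by Thouless \cite{Thouless} directly observable. The integer belongs to an infinitely long cycle, whereas an experiment runs at some frequency $\Om>0$. One would like to know how far the pumped charge then lies from the integer, and on which side.

Parts of the answer are known. Shih and Niu \cite{Shih} found an exponentially small deviation for a filled Floquet band, and Avron and Kons \cite{Avron} showed that the response has an essential singularity at zero frequency. For the Rice--Mele (RM) model \cite{Rice}, Privitera et al.\ \cite{Privitera} showed that a sudden switch-on causes a long-time deviation of order $\Om^2$. They observed rapid oscillations of the first-cycle charge numerically and left their form open. They also related the deviation of the Floquet band to the sum of the quasienergy gaps and fitted it by an exponential. In the Harper--Hofstadter model, Wauters and Santoro \cite{Wauters} saw a sawtooth pattern on top of such an exponential. For ramps of fixed duration they found that a quadratic correction returns at slow driving. Other studies concern interband coherence \cite{Wang}, the current carried by excitations \cite{Lychkovskiy}, and fine-tuned protocols without any correction \cite{Malikis}.

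Our starting point is the work of Kuno \cite{Kuno}, who applied the Landau--Zener (LZ) transfer matrix \cite{Shevchenko} to the linearized avoided crossings of the RM model. He obtained an approximate lower band population and used it to extend the Zak phase \cite{Zak}. That approximation has no error estimate, and its relation to the $\Om^2$ law remained unclear.

Here we treat the same drive without linearizing it. The main results, which to our knowledge are new, are the following.
\begin{itemize}
\item After a sudden switch-on, the first-cycle error is of order $\Om^{3/2}$, Eq.~(\ref{sudden}). The coefficient of the long-time $\Om^2$ law, Eq.~(\ref{zeta}), contains a group velocity term that can make it change sign.
\item The exponentially small deviation of the Floquet band has the explicit leading form (\ref{QF}), (\ref{lawac}), (\ref{lawb}), and obeys the sign rule (\ref{sign}).
\item An analytic ramp lasting a fixed number of cycles produces the same law, multiplied by $\pi/2$, Eq.~(\ref{smooth}).
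\end{itemize}

The tools are older. The tunnelling exponent is that of Dykhne, Davis and Pechukas \cite{Dykhne}. Its geometric prefactor is due to Berry \cite{BerryG} and to Joye, Kunz and Pfister \cite{Joye}, and is known to cause nonreciprocal currents in a static field \cite{Kitamura}. Our basis is a version of the superadiabatic basis \cite{BerryH}, built by the complex WKB method \cite{Fedoryuk}. Two-level Floquet matrices have also been analysed by exact WKB methods \cite{Fujimori}. For pumping we need estimates that can be differentiated in the wave number, because the leading contributions of opposite wave numbers can cancel. We derive these estimates in full.

Section~\ref{model} sets up the model, and Sec.~\ref{LZ} derives the transfer matrix. The population and the Zak phase follow in Secs.~\ref{evol} and \ref{zak}. Sections~\ref{secsud}--\ref{secsmooth} evaluate the pumped charge for the three preparations. Section~\ref{exp} comments on experiments, and Sec.~\ref{concl} concludes.

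\section{Rice--Mele model}\label{model}

With $\hbar=1$, $s=\Om t$ and $T=2\pi/\Om$, the Bloch Hamiltonian of Ref.~\cite{Kuno} is
\begin{equation}
h=(J_1+J_2\cos k)\sigma_x+J_2\sin k\,\sigma_y-\Delta\cos s\,\sigma_z,\qquad J_{1,2}=J\pm\delta\sin s .
\end{equation}
We work in the whole parameter range considered there, $J>\delta>0$ and $\Delta>2\delta$. The chain is infinite and half filled. All asymptotic statements refer to $\Om\to0$ at fixed $J,\delta,\Delta$, and $c$ denotes positive constants independent of $\Om$ and $k$.

Put $k=\pi+\kappa$ and $H=e^{ik\sigma_z/4}he^{-ik\sigma_z/4}$, which spaces the sites equally. Then
\begin{equation}\label{H}
i\Om\dot\psi=H\psi,\qquad H=-{\bf B}\cdot\boldsymbol\sigma,\qquad {\bf B}=(m,\;b\sin s,\;\Delta\cos s),
\end{equation}
with $m=2J\sin(\kappa/2)$ and $b=2\delta\cos(\kappa/2)$. A dot denotes $\partial_s$ and a prime denotes $\partial_\kappa$. The energies are $\pm\ve$, where
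\begin{equation}
\ve^2=A-C\sin^2s,\qquad A=m^2+\Delta^2,\quad C=\Delta^2-b^2,\quad G=A-C=m^2+b^2 .
\end{equation}
Both $C$ and $G$ are positive. The levels meet at the complex times $\pm\pi/2+iy_0$, with $\cosh^2y_0=A/C$. We write $K,E$ for the complete elliptic integrals with parameter $q=C/A$, and $\tilde K,\tilde E$ for those with parameter $1-q$.

The Hamiltonian satisfies
\begin{equation}\label{sym}
H(s+\pi)=\sigma_xH(s)\sigma_x,\qquad H(-s)=H(s)^T,\qquad H|_{\kappa+2\pi}=\sigma_zH|_\kappa\,\sigma_z ,
\end{equation}
and $H(-\bar s)=\overline{H(s)}$ for real $\kappa$. Let $U(s_2,s_1)$ be the propagator and define
\begin{equation}
M=-i\sigma_xU(\pi,0)\in SU(2).
\end{equation}
The first symmetry gives $U(2\pi,0)=-M^2$. The first two give $U(\pi,0)^T=U(0,-\pi)=\sigma_xU(\pi,0)\sigma_x$, so $M$ is a symmetric matrix.

\section{Landau--Zener transition without linearization}\label{LZ}

The lower eigenvector at $s=0$ is $(\cos\frac{\alpha_0}2,\sin\frac{\alpha_0}2)^T$, with $\alpha_0=\arctan(m/\Delta)$. We show that for small $\Om$ there is a nearby dressed basis $v=(\cos\frac\alpha2,\sin\frac\alpha2)^T$, $v_\perp=(-\sin\frac\alpha2,\cos\frac\alpha2)^T$ in which, exactly,
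\begin{equation}\label{M}
M=\begin{pmatrix}\sqrt{1-r^2}\,e^{i\theta}&-ir\\ -ir&\sqrt{1-r^2}\,e^{-i\theta}\end{pmatrix},
\end{equation}
and for which
\begin{equation}\label{asy}
\theta=\frac{\Phi}{\Om}+\gamma+O(\Om),\qquad \ln r=-\frac{S}{\Om}-\Gamma+O(\Om),\qquad w\equiv\alpha_0-\alpha=O(\Om).
\end{equation}
The coefficients are
\begin{align}
\Phi&=2\sqrt A\,E, & \gamma&=-\arg(b+im)-\int_0^{\pi/2}\frac{mb\cos s\,ds}{\ve(\ve+\Delta\cos s)},\label{Phi}\\
S&=2\sqrt A\,(\tilde K-\tilde E), & \Gamma&=-\int_0^{y_0}\frac{mb\Delta\sinh^2y\,dy}{(m^2+b^2\cosh^2y)\sqrt{A-C\cosh^2y}},\label{S}
\end{align}
where the argument is continuous and vanishes at $\kappa=0$. The remainders in (\ref{asy}) are holomorphic and uniform for $\kappa$ in a fixed strip around the real axis and $\Om$ in a fixed sector around the positive axis. They may therefore be differentiated by Cauchy's formula. Under $\kappa\to\kappa+2\pi$,
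\begin{equation}\label{per}
r\to r,\qquad\theta\to\theta-\pi,\qquad\alpha\to-\alpha,\qquad w\to-w .
\end{equation}
For real $\kappa$ we also have
\begin{equation}\label{w}
w=\frac{b}{2A}\,\Om+\frac{m\Delta}{4A^2}\,\Om^2+O(\Om^3).
\end{equation}
The derivation has five steps.

\medskip\noindent
(i) \emph{Descending paths.} Call a path of bounded length descending if it avoids the zeros of $\ve$ and $\Im(\ve\,ds)\le-c|ds|$ on it. Let $u$ and $\tilde u$ be eigenvectors of $H$ for $-\ve$ and $+\ve$, parallel transported so that $\dot u=f\tilde u$ and $\dot{\tilde u}=\tilde fu$. Put $z=\int_0^s\ve\,ds$ and $\psi=e^{iz/\Om}(x_1u+x_2\tilde u)$. Equation~(\ref{H}) becomes
\begin{equation}\label{x12}
\dot x_1=-\tilde fx_2,\qquad \dot x_2=-\frac{2i\ve}{\Om}x_2-fx_1 .
\end{equation}
Start with $(x_1,x_2)=(1,0)$. The second equation is damped at a rate of order $1/\Om$, so $\sup|x_2|\le c\Om\sup|x_1|$. The first gives $\sup|x_1-1|\le c\sup|x_2|$. Hence, along the path,
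\begin{equation}\label{wkb}
\psi=e^{iz/\Om}\,[\,u+O(\Om)\,].
\end{equation}
The damping survives small complex changes of $\kappa$ and of the phase of $\Om$, so (\ref{wkb}) holds uniformly for these as well.

\medskip\noindent
(ii) \emph{The dressed solution.} In the half strip $|\Re s|\le\pi/2$, $\Im s\ge0$, take
\begin{equation}\label{u}
u=\frac{e^{i\int_0^s\mathcal A\,ds}}{\sqrt{2\ve(\ve+\Delta\cos s)}}\begin{pmatrix}\ve+\Delta\cos s\\ m+ib\sin s\end{pmatrix},\qquad
\mathcal A=-\frac{mb\cos s}{2\ve(\ve+\Delta\cos s)} .
\end{equation}
The factor $\ve+\Delta\cos s$ has no zero here. Indeed, $\ve^2-\Delta^2\cos^2s=m^2+b^2\sin^2s$ can vanish only on the imaginary axis, where $\ve$ and $\cos s$ are positive.

Fix $Y>y_1>\max_\kappa y_0$ and put $s_1=\pi/2+iy_1$. In the right half of the strip $\Im\sin^2s\ge0$, so $-\pi/2\le\arg\ve\le0$. The straight segments from $iY$ to $0$, to $\pi/2$ and to $s_1$ are therefore descending. By reflection, so is the segment to $s_1-\pi=-\bar s_1$.

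Let $\psi$ be the solution proportional to $u$ at $iY$, normalized by $\psi(0)^T\psi(0)=1$ and $\psi(0)=u(0)+O(\Om)$. It is entire in $s$, holomorphic in $\kappa$ and $\Om$, and satisfies (\ref{wkb}) on all four segments. For real parameters $u(iY)$ is real, so $\psi(-\bar s)=\overline{\psi(s)}$. We define $v=\psi(0)$, which is then a real unit vector with $w=O(\Om)$.

\medskip\noindent
(iii) \emph{Exact matrix elements.} A symmetric $SU(2)$ matrix has the form (\ref{M}), with real $r$, in any real orthonormal basis. By (\ref{sym}), the two quantities $\psi(\pi-s)^T\sigma_x\psi(s)$ and $\psi(s-\pi)^T\sigma_z\psi(s)$ do not depend on $s$. At $s=\pi$ they equal $iv^TMv$ and $iv_\perp^TMv$. Evaluating them at $\pi/2$ and at $s_1$, respectively, gives
\begin{equation}\label{exact}
\sqrt{1-r^2}\,e^{i\theta}=-2i\,\psi_\uparrow(\tfrac\pi2)\psi_\downarrow(\tfrac\pi2),\qquad r=\psi(s_1-\pi)^T\sigma_z\psi(s_1).
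\end{equation}

\medskip\noindent
(iv) \emph{Evaluation.} For real $\kappa$ write $[F]_1=2\int_0^{\pi/2}F\,ds$ and $[F]_2=2\Im\int_0^{s_1}F\,ds$. Inserting (\ref{wkb}) into the first identity gives
\[
\sqrt{1-r^2}\,e^{i\theta}=\frac{b-im}{\sqrt G}\,e^{i[\ve/\Om+\mathcal A]_1}\,(1+O(\Om)).
\]
The second identity reads $r=|\psi_\uparrow(s_1)|^2-|\psi_\downarrow(s_1)|^2$. At $s_1$ both $\ve$ and $B_z=\Delta\cos s$ lie on the negative imaginary axis, and $|m+ib\sin s|^2=|B_z|^2-|\ve|^2$. Thus $|\ve+B_z|^2-|m+ib\sin s|^2=|2\ve(\ve+B_z)|$, and
\[
r=e^{-[\ve/\Om+\mathcal A]_2}\,(1+O(\Om)).
\]

Integrate along $0\to\pi/2\to s_1$. Only the part $s=\pi/2+iy$, $0<y<y_0$, contributes to $[\,\cdot\,]_2$. On it, $\Re\mathcal A$ gives $[\mathcal A]_2=\Gamma$. The substitution $\ve=\sqrt G\sin\phi$ turns $|dy|/\ve$ into $d\phi/\sqrt{A-G\sin^2\phi}$, so
\begin{equation}\label{periods}
[\ve]_1=\Phi,\qquad[\ve]_2=S,\qquad[1/\ve]_1=2K/\sqrt A,\qquad[1/\ve]_2=2\tilde K/\sqrt A .
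\end{equation}
This proves (\ref{asy}) on the real axis. For complex parameters, (\ref{wkb}) and (\ref{exact}) give holomorphic leading factors, which must be the continuations of those just found.

Finally, $\kappa\to\kappa+2\pi$ replaces $\psi$ by $\sigma_z\psi$. By (\ref{exact}), $r$ is unchanged and $\theta$ shifts by an odd multiple of $\pi$. Since $\gamma$ shifts by $-\pi$, we obtain (\ref{per}).

\medskip\noindent
(v) \emph{The angle $w$.} Write $\psi(iy)\propto(\cos\frac{\alpha(y)}2,\sin\frac{\alpha(y)}2)^T$. Then
\[
\tfrac12\Om\,\partial_y\alpha=R(y,\alpha)\equiv\Delta\cosh y\sin\alpha-m\cos\alpha+b\sinh y .
\]
The angle $\alpha^{(0)}(y)$ of $u(iy)$ is a zero of $R$, at which $\partial_\alpha R=\ve>0$ and $\partial_\alpha^2R=b\sinh y$. Solving order by order in $\Om$ gives $\alpha^{(1)}=\partial_y\alpha^{(0)}/2\ve$ and, at $y=0$,
\[
\partial_y\alpha^{(0)}=-\frac b{\sqrt A},\qquad \partial_y^2\alpha^{(0)}=-\frac{m\Delta}A,\qquad \alpha^{(2)}=\frac{\partial_y^2\alpha^{(0)}}{4A}.
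\]
The difference $d$ between $\alpha$ and its second-order expansion is $O(\Om)$ by (\ref{wkb}). It therefore obeys $\frac12\Om\,\partial_yd=(\ve+O(\Om))d+O(\Om^3)$. Integrating downward from $Y$ gives $d(0)=O(\Om^3)$, which is (\ref{w}).

\medskip
We shall need the derivatives of the four coefficients. The functions $\Phi$ and $S$ are even about $\kappa=0$ and about $\kappa=\pi$. The functions $\gamma$ and $\Gamma$ are odd about these points, apart from the constant $\gamma(\pi)=-\pi/2$. From $\ve'=\sin\kappa\,(J^2-\delta^2\sin^2s)/\ve$,
\begin{equation}\label{dPhi}
\Phi'=\frac{2\sin\kappa}{\sqrt A}\Big(J^2K-\delta^2\frac{K-E}q\Big),\qquad
S'=\frac{2\sin\kappa}{\sqrt A}\Big(J^2\tilde K-\delta^2\frac{\tilde E}q\Big).
\end{equation}
Because $J>\delta$, the only critical points of $\Phi$ are a nondegenerate minimum at $0$ and a nondegenerate maximum at $\pi$.

Next, $\mathcal A'=\mathcal F+\partial_s\{J\delta\sin s/(\ve(\ve+\Delta\cos s))\}$, where the Berry curvature is
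\begin{equation}\label{curv}
\mathcal F=-\frac{{\bf B}\cdot({\bf B}'\times\dot{\bf B})}{2\ve^3}=-J\delta\Delta\,\frac{\cos^2(\kappa/2)\cos^2s+\sin^2s}{\ve^3}.
\end{equation}
The boundary term at $\pi/2$ cancels the derivative $2J\delta/G$ of $\arg(b+im)$, and the boundary term at $s_1$ is real. Hence $\gamma'=[\mathcal F]_1<0$ and $\Gamma'=[\mathcal F]_2$.

The linearized crossing of Ref.~\cite{Kuno} gives $r^2=e^{-\pi G/(\Delta\Om)}$. At $\kappa=0$ this exponent is strictly too small, since $\tilde K-\tilde E>\pi(1-q)/4$. It also misses the asymmetry $r^2(\kappa)/r^2(-\kappa)\to e^{-4\Gamma(\kappa)}$, which will decide the sign of the correction.

\section{Time evolution of the lower band population}\label{evol}

Define $\mu,\lambda\in(0,\pi)$ by
\begin{equation}\label{mu}
\cos\mu=\sqrt{1-r^2}\cos\theta,\qquad\sin\mu\cos\lambda=\sqrt{1-r^2}\sin\theta,\qquad\sin\mu\sin\lambda=r .
\end{equation}
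These functions are smooth because $r>0$. In the original spin basis,
\begin{equation}\label{Mdiag}
M=e^{-i\nu\sigma_y/2}\,e^{i\mu\sigma_z}\,e^{i\nu\sigma_y/2},\qquad\nu=\alpha-\lambda .
\end{equation}
The Bloch vector of the instantaneous ground state makes the angle $w+\lambda$ with the rotation axis of $M$. Starting from this state, the lower band population after $n$ cycles is $|c_1|^2=1-\sin^2(2n\mu)\sin^2(w+\lambda)$. For one cycle,
\begin{equation}\label{pop}
|c_1(T)|^2=1-4(1-r^2)\cos^2\theta\,\Big(r\cos w+\sqrt{1-r^2}\,\sin w\sin\theta\Big)^2 .
\end{equation}
This formula is exact. Setting $w=0$ gives a St\"uckelberg formula of the type used in Ref.~\cite{Kuno}. Setting $r=0$ gives the $\Om^2$ excitation caused by the switch-on, which dominates as $\Om\to0$.

We record two bounds for later use. Let $S_*=\min_\kappa S$ and $r_*=e^{-S_*/\Om}$. By (\ref{asy}), $r\le cr_*$, $|\theta'|\le c/\Om$ and $|r'|\le cr/\Om$. Since $\sin^2\mu=\sin^2\theta+r^2\cos^2\theta$, differentiating (\ref{mu}) gives
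\begin{equation}\label{dmu}
|\mu'|\le c\,\frac{|\sin\theta|+r^2}{\Om\sin\mu}\le\frac c\Om .
\end{equation}

The function $\Om\theta$ is $C^2$-close to $\Phi$. Hence $|\theta'|\ge c\sqrt{d/\Om}$, where $d$ is the distance of $\theta$ from the nearer extremal value on its monotone branch. The $O(1/\Om)$ windows in which $|\sin\theta|\le x\le1$ then have total length at most $c\sqrt\Om\,(\sqrt x+x\sum_{j\le c/\Om}j^{-1/2})$. Therefore
\begin{equation}\label{meas}
\operatorname{meas}\{|\sin\theta|\le x\}\le c\sqrt x,\qquad
\int\sin\lambda\,d\kappa\le c\int\min\Big(1,\frac{r_*}{|\sin\theta|}\Big)d\kappa\le c\sqrt{r_*}.
\end{equation}
Integrals over $\kappa$ always cover one Brillouin zone.

\section{Non-adiabatic Zak phase and pumped charge}\label{zak}

The charge $Q_n$ pumped in $n$ cycles is the time integral of $\int\langle H'\rangle\,d\kappa/2\pi$. Since $\partial_t(iU^\dagger U')=U^\dagger H'U$,
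\begin{equation}\label{Qn}
Q_n=\int\frac{d\kappa}{2\pi}\,\langle\Psi_0|\,iM^{-2n}(M^{2n})'\,|\Psi_0\rangle=P[\Psi(nT)]-P[\Psi_0],\qquad
P[\Psi]=\frac i{2\pi}\int\langle\Psi|\Psi'\rangle\,d\kappa .
\end{equation}
Thus the appropriate non-adiabatic Zak phase is that of the full evolved state, as in the theory of dynamical polarization \cite{Souza}. Its change is independent of the phase convention for $\Psi_0$, unlike that of a projection onto the lower band.

By (\ref{Mdiag}), in the frame rotated by $\nu$,
\begin{equation}
iM^{-2n}(M^{2n})'=-2n\mu'\sigma_z-\tfrac12\nu'\big[\sin(4n\mu)\,\sigma_x+(1-\cos4n\mu)\,\sigma_y\big].
\end{equation}
For a real initial vector with Bloch angle $\rho$ we obtain the exact formula
\begin{equation}\label{Qexact}
Q_n=-\int\frac{d\kappa}{2\pi}\Big[2n\mu'\cos(\rho-\nu)+\tfrac12\nu'\sin(\rho-\nu)\sin4n\mu\Big].
\end{equation}

For an arbitrary initial state, let $(n_x,n_y,n_z)$ be its Bloch vector in the dressed basis. The long-time charge per cycle is
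\begin{equation}\label{Qbar}
\bar Q=\lim_{n\to\infty}\frac{Q_n}n=-\frac1\pi\int\mu'\,(n_z\cos\lambda-n_x\sin\lambda)\,d\kappa .
\end{equation}
Let $\chi=\arg(r\cos\theta+i\sin\theta)$, taken in the same quadrant as $\theta$. Differentiating (\ref{mu}) gives the identity
\begin{equation}\label{chi}
\mu'\cos\lambda=\theta'-r\chi',\qquad\chi'=\frac{r\theta'-r'\sin\theta\cos\theta}{\sin^2\mu}.
\end{equation}
The first term has $-\frac1\pi\int\theta'd\kappa=1$ exactly, by (\ref{per}). This is the Chern number. The second term describes tunnelling.

Reference~\cite{Kuno} uses the current $\partial_kh$ in place of $H'$. This adds to $Q_n$ the change of $\int\langle\sigma_z\rangle\,d\kappa/8\pi$, which is bounded and does not affect $\bar Q$.

\section{Estimation for a sudden switch-on}\label{secsud}

Start in the instantaneous ground state, $\rho=\alpha_0$. For each fixed $n$,
\begin{equation}\label{sudden}
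\boxed{\;Q_n=n-\frac{J\delta}{4\Delta^3}\,\frac{\Om^{3/2}}{\sqrt{2\pi n\Phi''(0)}}\,\sin\Big(\frac{4n\Phi(0)}\Om+\frac\pi4\Big)-n\zeta\Om^2+O(\Om^{5/2}).\;}
\end{equation}
The long-time average is $\bar Q=1-\zeta\Om^2+O(\Om^3)$, with
\begin{equation}\label{zeta}
\zeta=\frac1{8\pi}\int\Big(|\gamma'|\,\frac{b^2}{A^2}-\Phi'\,\frac{mb\Delta}{A^3}\Big)d\kappa .
\end{equation}

To derive these, set $r=0$ in (\ref{M}). This changes $M$ by $O(r_*)$ and $M'$ by $O(r_*/\Om)$, hence $Q_n$ by $O(n^2r_*/\Om)$. Formula (\ref{Qexact}) then holds with $(\mu,\nu)$ replaced by $(\theta,\alpha)$:
\begin{equation}\label{Qsud}
Q_n=n+\frac n\pi\int\theta'(1-\cos w)\,d\kappa-\frac1{4\pi}\int\alpha'\sin w\,\sin4n\theta\,d\kappa+O(n^2r_*/\Om).
\end{equation}

In the first integral insert (\ref{asy}) and
\[
1-\cos w=\frac{b^2}{8A^2}\Om^2+\frac{mb\Delta}{8A^3}\Om^3+O(\Om^4).
\]
The term of order $\Om$, proportional to $\Phi'b^2/A^2$, is odd in $\kappa$ and drops out. What remains is $-n\zeta\Om^2+O(n\Om^3)$.

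The second integral is the imaginary part of an oscillatory integral with phase $4n\Phi/\Om$. Its amplitude $\alpha'\sin w\,e^{4in(\theta-\Phi/\Om)}$ is periodic and is $O(\Om)$ together with its derivatives. This amplitude equals $J\delta\Om/\Delta^3+O(\Om^2)$ at $\kappa=0$. It is $O(\Om^2)$ at $\kappa=\pi$, where $b=0$. The stationary phase formula now gives (\ref{sudden}).

For the long-time average we have $n_z=\cos w$ in (\ref{Qbar}). Both $r\chi'$ and $\mu'\sin\lambda$ are bounded by $c\sin\lambda/\Om$. By (\ref{meas}), $\bar Q=-\frac1\pi\int\theta'\cos w\,d\kappa+O(\sqrt{r_*}/\Om)$, and the expansion above applies again.

With the current $\partial_kh$, one adds $\int\sin w\sin\alpha\,(1-\cos4n\theta)\,d\kappa/8\pi$ to (\ref{Qsud}). The leading part of $\sin w\sin\alpha$ is $\Om mb/2A^{3/2}$, which is odd and vanishes at both stationary points. The addition is thus $O(\Om^2)$, and the $\Om^{3/2}$ term is the same for both currents.

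Equation~(\ref{sudden}) gives an explicit form to oscillations of the kind seen in Ref.~\cite{Privitera}, where the drive starts at another point of the loop. For the present drive they are asymptotically larger than the quadratic term.

Keeping only the $\Om^2$ term of the Floquet occupation, as in that reference, produces the first term of (\ref{zeta}). The second term comes from the $\Om^3$ occupation, multiplied by the distance of order $1/\Om$ that an excitation travels in one cycle. It can dominate. Since $\int|\gamma'|\,d\kappa=\pi$, the first part of the integral is at most $4\pi\delta^2/\Delta^4$. Since $mb=2J\delta\sin\kappa$, the subtracted part is bounded below by a positive multiple of $\delta$ as $\delta\to0$ at fixed $J,\Delta$. Hence $\zeta<0$ for weak dimerization.

\section{Estimation for the Floquet band}\label{secF}

As in Ref.~\cite{Privitera}, the lower Floquet band is obtained by filling, at each $\kappa$, the Floquet state of lower mean energy. Let $Q_F$ be its charge per cycle. We first show that
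\begin{equation}\label{QF}
Q_F=1+\frac2\pi\,\Sigma+O(r_*^2/\Om),\qquad\Sigma=\sum_{\kappa:\;\theta(\kappa)\in\pi\mathbb Z}\sgn\theta'(\kappa)\;r(\kappa).
\end{equation}

The eigenvector of $M$ with eigenvalue $e^{\pm i\mu}$ carries the charge $\mp\mu'd\kappa/\pi$. Its mean energy is $\mp\pi^{-1}\partial\mu/\partial(1/\Om)$, by the identity that led to (\ref{Qn}) with $1/\Om$ in place of $\kappa$. From (\ref{asy}) and (\ref{mu}),
\[
\sin\mu\;\frac{\partial\mu}{\partial(1/\Om)}=(\Phi+o(1))\sin\theta+O(r^2).
\]
The lower state is therefore selected by the sign of $\sin\theta$, except where $|\sin\theta|\le cr^2$. That set has measure $O(r_*)$ by (\ref{meas}), and on it $|\mu'|\le cr_*/\Om$ by (\ref{dmu}). Thus $Q_F=-\frac1\pi\int\mu'\sgn(\sin\theta)\,d\kappa+O(r_*^2/\Om)$.

The integrand is the derivative of the branch of $\pm\mu+2\pi\mathbb Z$ that lies in the same interval $(j\pi,j\pi+\pi)$ as $\theta$. This branch decreases by $\pi$ across the zone, and it jumps by $2\sgn\theta'\,\arcsin r$ at each resonance $\theta\in\pi\mathbb Z$. There are $O(1/\Om)$ resonances, so (\ref{QF}) follows.

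The gaps enter $\Sigma$ with signs, and opposite sides of the zone compete. To evaluate the sum we locate the largest gaps and then calculate the asymmetry around them.

\medskip\noindent
\emph{The minimum of $S$.} Define
\begin{equation}
D=\frac4{\Delta^2}+\frac1{J^2}-\frac1{\delta^2},\qquad g(q)=\frac{\tilde E}{q\tilde K}.
\end{equation}
By (\ref{dPhi}), $S'$ has the sign of $J^2/\delta^2-g(q)$ on $(0,\pi)$. The inequalities $q\tilde K<\tilde E<\tilde K$ give $1<g<1/q$. The standard derivatives of the elliptic integrals give
\[
\frac{dg}{dq}=-\frac{(g-1)+g(1-qg)}{2q(1-q)}<0 .
\]
Direct calculation also gives
\[
J^2q-\delta^2=-\frac{J^2\delta^2\Delta^2D}A,\qquad q'=\frac{2J^2\delta^2\Delta^2D\sin\kappa}{A^2}.
\]
If $D\le0$, then $g<1/q\le J^2/\delta^2$ everywhere. If $D>0$, then $g$ decreases strictly on $(0,\pi)$. Let $g_0$ and $g_\pi$ be its values at $\kappa=0$ and $\pi$. Excluding the surfaces $J^2/\delta^2=g_0$ and $J^2/\delta^2=g_\pi$, the global minimum of $S$ is nondegenerate and there are three cases.
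\begin{itemize}
\item[(a)] If $J^2/\delta^2>g_0$, it lies at $\kappa_*=0$. This includes all $D\le0$.
\item[(b)] If $g_\pi<J^2/\delta^2<g_0$, it lies at two points $\pm\kappa_*$ with $0<\kappa_*<\pi$. Here $D>0$.
\item[(c)] If $J^2/\delta^2<g_\pi$, it lies at $\kappa_*=\pi$. Here also $D>0$.
\end{itemize}

\medskip\noindent
\emph{The asymmetry.} In cases (a) and (c) the relevant quantity will be $W=S''\gamma'-\Phi''\Gamma'$ at $\kappa_*$. It turns out to be elementary. We have
\[
\partial_s\frac{\sin s\cos s}\ve=\frac{A\cos^2s}{\ve^3}-\frac{\sin^2s}\ve=\frac{\cos^2s}\ve-\frac{G\sin^2s}{\ve^3}.
\]
Both brackets annihilate this derivative, because $\sin s\cos s/\ve$ vanishes at $0$ and $\pi/2$ and is real at $s_1$. Put $X_i=[\sin^2s/\ve]_i$ and $Z_i=[\cos^2s/\ve]_i$. Then $(\Phi',\gamma')$ for $i=1$, and $(S',\Gamma')$ for $i=2$, equal
\[
\Big(\sin\kappa\,\{(J^2-\delta^2)X_i+J^2Z_i\},\;\;-J\delta\Delta\Big\{\frac{\cos^2(\kappa/2)}AX_i+\frac{Z_i}G\Big\}\Big).
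\]
Now use $C\sin^2s=A-\ve^2$, $C\cos^2s=\ve^2-G$ and (\ref{periods}). Legendre's relation $E\tilde K+\tilde EK-K\tilde K=\pi/2$ gives $X_2Z_1-X_1Z_2=2\pi/C$. Hence
\begin{equation}
S'\gamma'-\Phi'\Gamma'=\frac{2\pi J\delta\Delta\sin\kappa}C\Big(\frac{J^2\cos^2(\kappa/2)}A-\frac{J^2-\delta^2}G\Big).
\end{equation}
Differentiating at the two symmetric points yields
\begin{equation}\label{W}
W=\frac{\pi J^3\delta\Delta}{2(\Delta^2-4\delta^2)}\,D\quad(\kappa_*=0),\qquad\qquad W=\frac{\pi\delta(J^2-\delta^2)}{2J\Delta}\quad(\kappa_*=\pi).
\end{equation}

\medskip\noindent
\emph{The sum in cases (a) and (c).} With all derivatives taken at $\kappa_*$, the result is
\begin{equation}\label{lawac}
\boxed{\;\Sigma=\sqrt\Om\;e^{-S_*/\Om}\Big[\frac{2\sqrt2\,W}{|\Phi''|^{3/2}}\,F_\beta(x)+O(\sqrt\Om)\Big],\qquad
F_\beta(x)=\sum_{j\pi>x}\sqrt{j\pi-x}\;e^{-\beta(j\pi-x)}.\;}
\end{equation}
Here $\beta=S''/|\Phi''|$, while $x=\Phi(0)/\Om$ in case (a) and $x=\pi/2-\Phi(\pi)/\Om$ in case (c).

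Near $\kappa_*$ the resonances occur in pairs $\kappa_\pm=\kappa_*+\bar\kappa\pm\ell$ with equal values of $\theta$. Divide the equation $\theta(\kappa_+)=\theta(\kappa_-)$ by $2\ell$, and use (\ref{asy}) with the parities of $\Phi$ and $\gamma$. This gives
\[
\bar\kappa=-\Om\gamma'/\Phi''+O(\Om\ell^2+\Om^2).
\]
The same divided difference, applied to $\ln r$, gives
\[
\ln\frac{r(\kappa_+)}{r(\kappa_-)}=2\ell\Big[-\frac{S''\bar\kappa}\Om-\Gamma'+O(\ell^2+\Om)\Big]=2\ell\Big[\frac W{\Phi''}+O(\ell^2+\Om)\Big].
\]
Averaging over the pair instead, and labelling the pairs by $\xi=j\pi-x$, gives
\[
\xi=\frac{|\Phi''|\ell^2}{2\Om}+O\Big(\Om+\frac{\ell^4}\Om\Big),\qquad
\sqrt{r(\kappa_+)r(\kappa_-)}=r_*\exp\Big[-\beta\xi+O\Big(\Om+\frac{\ell^4}\Om\Big)\Big].
\]
For $0<\xi\le\Om^{-1/4}$, the pair therefore contributes
\[
\sgn\Phi''\,\{r(\kappa_+)-r(\kappa_-)\}=r_*e^{-\beta\xi}\Big[\frac{2W}{|\Phi''|}\sqrt{\frac{2\Om\xi}{|\Phi''|}}+O\big(\Om(1+\xi)^2\big)\Big].
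\]
At most one pair is gained or lost by imposing $\xi>0$. It has $|\xi|=O(\Om)$, and its contribution is $O(\Om r_*)$. Since $S-S_*\ge c(\kappa-\kappa_*)^2$, all remaining resonances together give $O(\Om^{-1}e^{-c\Om^{-1/4}}r_*)$. Summing over $j$ proves (\ref{lawac}).

\medskip\noindent
\emph{The sum in case (b).} Here
\begin{equation}\label{lawb}
\boxed{\;\Sigma=\sqrt{\frac8{\pi\Om S''(\kappa_*)}}\;\Phi'(\kappa_*)\,\sinh|\Gamma(\kappa_*)|\;e^{-S_*/\Om}\,\big(1+O(\Om)\big).\;}
\end{equation}
Cut $r$ off smoothly outside small neighbourhoods of $\pm\kappa_*$, at a cost $O(e^{-c/\Om}r_*)$. In these neighbourhoods $\theta$ is monotone, with $|\theta'|$ of order $1/\Om$. By the Euler--Maclaurin formula, the sum over $\theta\in\pi\mathbb Z$ differs from $\frac1\pi\int r\theta'\,d\kappa$ by at most $c\int|\partial_\theta^2r|\,|d\theta|$. This error is $O(\sqrt\Om\,r_*)$, because $|\partial_\theta^2r|\le cr\,\{\Om+(\kappa\mp\kappa_*)^2\}$.

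Laplace's method for the integral gives
\[
\frac{\Phi'}{\pi\Om}\sqrt{\frac{2\pi\Om}{S''}}\;r_*\,\big(e^{-\Gamma}-e^{\Gamma}+O(\Om)\big)
\]
at $\kappa_*$. By (\ref{S}), $\Gamma<0$ on $(0,\pi)$, and (\ref{lawb}) follows.

\medskip\noindent
\emph{The sign.} The function $F_\beta$ is continuous, $\pi$-periodic and strictly positive. Combining (\ref{QF}) with (\ref{W})--(\ref{lawb}), we obtain in all three cases, for $D\ne0$ and all sufficiently small $\Om$,
\begin{equation}\label{sign}
\boxed{\;\sgn(Q_F-1)=\sgn\Big(\frac4{\Delta^2}+\frac1{J^2}-\frac1{\delta^2}\Big).\;}
\end{equation}

In case (a), two effects compete in $W$. The Berry phase shifts the resonances relative to the maximum of the tunnelling amplitude, and the geometric factor $e^{-\Gamma}$ shifts that maximum itself. The two shifts agree at $D=0$. The square-root cusps of $F_\beta$ mark the appearance or disappearance of a pair of gaps, which is the mechanism proposed for the sawtooth in Ref.~\cite{Wauters}.

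\section{Estimation for a smooth switch-on}\label{secsmooth}

We now show that the same law can be reached from the ground state. Put $\tau=\Om t$ and drive the system with
\begin{equation}
s=\varphi(\tau)=L\ln(1+e^{\tau/L}),
\end{equation}
starting at $\tau=-\infty$ in the lower band of $H(s=0)$. The speed rises from $0$ to $\Om$ over a number of cycles of order $L$. There is an $L_0$, depending only on $J,\delta,\Delta$, such that for each fixed $L\ge L_0$
\begin{equation}\label{smooth}
\boxed{\;\bar Q=1+\Sigma+O\big(\Om^{-2}e^{-7S_*/6\Om}\big).\;}
\end{equation}
Under the conditions of (\ref{sign}), it follows that $(\bar Q-1)/(Q_F-1)\to\pi/2$, independently of $L$.

\medskip\noindent
(i) \emph{The dressed state.} For $\Psi_0=v$, Eqs.~(\ref{Qbar}) and (\ref{chi}) give exactly $\bar Q=1+\frac1\pi\int r\,d\chi$. The staircase $\chi_0=\pi(\lfloor\theta/\pi\rfloor+\frac12)$ has $\int r\,d\chi_0=\pi\Sigma$. The difference $\chi-\chi_0$ is periodic and is bounded by $\min(\pi/2,\,r/|\sin\theta|)$. Integrating by parts and using (\ref{meas}) gives
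\[
\bar Q=1+\Sigma+O(r_*^{3/2}/\Om).
\]

\medskip\noindent
(ii) \emph{Nearby states.} Suppose the initial Bloch vector is within an angle $\eta$ of the dressed one for every $\kappa$. Then $|n_z-1|\le\eta^2/2$ and $|n_x|\le\eta$. By (\ref{dmu}), (\ref{meas}) and (\ref{Qbar}), $\bar Q$ changes by $O((\eta^2+\eta\sqrt{r_*})/\Om)$. It therefore suffices to show that the ramp achieves
\begin{equation}\label{eta}
\eta=O\big(\Om^{-1}e^{-2S_*/3\Om}\big).
\end{equation}

\medskip\noindent
(iii) \emph{A strip of analyticity.} Consider first the uniform drive. As a function of $\sin^2s$, the integral $z=\int_0^s\ve\,ds$ is a Schwarz--Christoffel map. It sends the half strip $0<\Re s<\pi/2$, $\Im s>0$ onto the first quadrant with the set $\{\Re z\ge\Phi/2,\ \Im z\le S/2\}$ removed. By Schwarz reflection, $s(z)$ is holomorphic in $|\Im z|<S/2$, and $\ve\ne0$ there.

For the ramp put $z=\int_0^\tau\ve(\varphi)\,d\tau$, so that $d\tau/dz=1/\ve(\varphi(\tau))$. In a bounded complex neighbourhood of a real point $\tau_0$,
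\[
\varphi(\tau)=\varphi(\tau_0)+V(\tau-\tau_0)+O(1/L),\qquad 0\le V\le1 .
\]
Without the $O(1/L)$ term, the equation for $\tau(z)$ has a bounded holomorphic solution on the rectangle $|\Re z-z(\tau_0)|\le1$, $|\Im z|\le2S_*/5$. This holds because a speed $V\le1$ only widens the strip. The parameters $\kappa$, $\varphi(\tau_0)\bmod2\pi$ and $V$ range over a compact set. By continuous dependence of solutions on the equation, the same is true for the ramp once $L\ge L_0$, with uniform bounds on $\ve^{\pm1}$ and on the eigenvectors. Estimate (\ref{wkb}) thus applies in each such rectangle.

\medskip\noindent
(iv) \emph{A chain of local solutions.} For real $p$, let $\psi_p$ be the solution of the ramped problem that is proportional to the lower eigenvector at $z=p+2iS_*/5$ and has unit length on the real axis. The straight segments from that point to $p$, and to any $z$ with $|\Re z-p|\le1$ and $\Im z=S_*/3$, are descending. At such $z$, (\ref{wkb}) gives $\|\psi_p\|\le ce^{-S_*/3\Om}$.

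The Wronskian of two solutions is constant, so for $|p-\tilde p|\le1$
\begin{equation}\label{wr}
|\det(\psi_p,\psi_{\tilde p})|\le ce^{-2S_*/3\Om}.
\end{equation}
On the real axis, the left side is the sine of half the angle between the two Bloch vectors. Take $N=\lceil N_0/\Om\rceil$ with a constant $N_0$. The points $\tau=\pm2\pi N$ are joined by $O(1/\Om)$ such steps, and the accumulated angle has the size (\ref{eta}).

\medskip\noindent
(v) \emph{The two ends.} Let $\epsilon_N=e^{-2\pi N/L}$. Near $\tau=-2\pi N$ the couplings in (\ref{x12}) are $O(\epsilon_N)$, so the first $\psi_p$ is the initial ground state up to this error. By Duhamel's formula, so is the physical state, up to $O(\epsilon_N/\Om)$.

Near $\tau=2\pi N$ the Hamiltonian differs from the periodic one by $O(\epsilon_N)$. Consider the ramped solution that equals $v$ at $\tau=2\pi N$. By Gronwall's inequality it differs from $\psi(\tau-2\pi N)$ of Sec.~\ref{LZ} by $O(\epsilon_Ne^{c/\Om})$ in a bounded complex neighbourhood. On the imaginary axis $\psi=O(e^{-\Im z/\Om})$ up to $s=iY$, and there $\Im z\ge\sqrt A\,Y>S/2$. Choose $N_0$ so that all these errors are smaller than $r_*$. Then (\ref{wr}) also holds between this solution and the last $\psi_p$.

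For $\tau>2\pi N$, the rest of the ramp changes the state by $O(\epsilon_N/\Om)$ in total. The state converges to a solution of the periodic problem, which has the same long-time current. At $\tau=2\pi N$ that solution satisfies (\ref{eta}). This completes the derivation of (\ref{smooth}).

\section{About experiment}\label{exp}

Equation~(\ref{sudden}) requires only a single cycle. It predicts that the centre of mass displacement oscillates as a function of $T$, with period $\pi^2/(2\Delta E)$ and envelope $T^{-3/2}$. Here $E$ is taken at $q=1-4\delta^2/\Delta^2$.

This regime begins once $w$ exceeds $r$. For the parameters $(J,\delta,\Delta)=(0.4,0.2,1)$ of Ref.~\cite{Kuno}, the leading terms at $\kappa=0$ are $r\approx e^{-0.27/\Om}$ and $w\approx0.2\,\Om$. They cross near $T\approx100$, which suggests why the switching term was inconspicuous in the range $T\le100$ examined there.

The sign rule can be tested by varying only the mean hopping. More than one particle per cycle is pumped for
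\[
\delta<J<\frac{\delta}{\sqrt{1-4\delta^2/\Delta^2}},
\]
and less than one for larger $J$. The parameters above belong to the second regime. Such a test is demanding, because the effect is small and the long-time average must resolve exponentially small gaps. Traps, interactions and temperature are not included in our calculation.

\section{Conclusion}\label{concl}

We have replaced the adiabatic-impulse treatment of the RM pump by an exact transfer matrix with uniform asymptotics. Tunnelling and switching effects then appear in a single population formula and a single formula for the Zak phase. A sudden start gives an oscillating $\Om^{3/2}$ error after any fixed number of cycles, and a long-time $\Om^2$ error whose coefficient can be negative. The Floquet band and the smoothly started pump share one exponentially small law, whose sign is fixed by an elementary function of the three parameters.

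The estimates are not uniform as the gap closes. The leading exponential term has also not been determined on the surface $D=0$, where its coefficient vanishes, or on the two surfaces separating cases (a), (b) and (c).

\end{document}
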